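\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}^{n-1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Lane-Emden conjecture]{On a short proof of the Lane-Emden conjecture without a Pohozaev identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the system $-\Delta u=v^p$, $-\Delta v=u^q$ has no positive solution in $\mr^n$, $n\geq3$, when $p,q>0$ and
\[
\frac1{p+1}+\frac1{q+1}>1-\frac2n .
\]
This range contains the region of Li, Li and Wei, and was first reached by OpenAI. We average OpenAI's inequality for pairs of intervals uniformly over all directions. The average already carries the critical constant, so that no virial or Rellich-Pohozaev identity, and hence no pressure estimate, is needed.
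\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$. The model for the results discussed here is the theorem of Gidas and Spruck \cite{GS} that the equation
\[
-\Delta u=u^p,\quad x\in\mr^n,
\]
has no positive solution for $1<p<\frac{n+2}{n-2}$. Their proof rests on an integral identity of Obata type. A second proof, by moving planes, is due to Chen and Li \cite{CL}.

We are concerned with the same question for the Lane-Emden system
\begin{equation}\label{system}
\begin{cases}
-\Delta u=v^p, & x\in\mr^n,\\
-\Delta v=u^q, & x\in\mr^n,
\end{cases}
\end{equation}
where $p,q>0$. A positive solution is a pair of positive $C^2$ functions satisfying \eqref{system}, with no condition at infinity. The exponents are called subcritical if
\begin{equation}\label{subcritical}
\frac1{p+1}+\frac1{q+1}>1-\frac2n .
\end{equation}
For $pq>1$, the set of positive solutions is preserved by the dilations
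\begin{equation}\label{scaling}
(u,v)\mapsto\big(R^\alpha u(R\,\cdot),\,R^\beta v(R\,\cdot)\big),\qquad
\alpha=\frac{2(p+1)}{pq-1},\quad\beta=\frac{2(q+1)}{pq-1}.
\end{equation}
The following statement is known as the \emph{Lane-Emden conjecture}.

\begin{conjecture}
No subcritical pair $(p,q)$ admits a positive solution of \eqref{system}.
\end{conjecture}

Let us recall how it was settled.

Mitidieri \cite{M93,M96} treated radial solutions. Various regions of exponents were covered by de Figueiredo and Felmer \cite{FF}, Serrin and Zou \cite{SZ}, and Busca and Man\'asevich \cite{BM}. Dimension three was completed by Pol\'a\v{c}ik, Quittner and Souplet \cite{PQS}, and dimension four by Souplet \cite{S}.

In higher dimensions, Li, Li and Wei \cite[Theorem 1.1]{LLW} proved nonexistence when
\begin{equation}\label{LLWregion}
n\geq5,\qquad p,q\geq1,\qquad\frac1{p+1}+\frac1{q+1}\geq1-\frac2n+\frac4{n^2}.
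\end{equation}
They combine an Obata-type inequality with Picone's identity, and check the resulting conditions on six parameters by computer algebra.

In September 2026, OpenAI \cite{OAI} proved the whole conjecture, allowing also H\'enon weights. That proof starts from a localized virial identity, whose cutoff terms have the same order as the energy. They are controlled by a pressure estimate, in which the superlevel sets of $u^q$ and $v^p$ are cut into intervals along almost radial directions and the intervals are compared in pairs. Mei and Wei \cite{MW} and Le \cite{Le} carried this method over to fractional and polyharmonic systems. Mitidieri \cite{M26} gave another proof for \eqref{system}, based on a localized Rellich identity and a pressure estimate along rays, averaged over their centre.

Our purpose is to give a simpler proof of the theorem of Li, Li and Wei. The argument uses nothing about the exponents beyond \eqref{subcritical}, so we state the result in that generality.

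\begin{theorem}\label{mainthm}
Let $n\geq3$, and let $p,q>0$ satisfy \eqref{subcritical}. Then \eqref{system} has no positive solution. In particular, it has none under \eqref{LLWregion}.
\end{theorem}

\begin{remark}\label{credit}
The statement is not new, and the closest earlier work is \cite{OAI}. From it we take the interval inequality (Lemma \ref{intervals}), the idea of applying it to superlevel sets, the use of polar coordinates to show that long intervals are rare, and the splitting of the interaction into near and far pairs. The reduction of the conjecture to an energy bound appears already in \cite{CHL}. What we borrow is proved again below. The only theorem we quote is the Riesz representation of superharmonic functions.
\end{remark}

The simplification comes from two observations, which to our knowledge are new for this problem. Both are in Section \ref{sec:pre}.

First, the uniform average of the interval inequality over all directions is a sharp inequality for two open sets, with constant $\frac{n+2}n$ (Proposition \ref{twosets}). Since \eqref{subcritical} can be written as
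\begin{equation}\label{kappa}
\kappa:=\frac p{p+1}+\frac q{q+1}<\frac{n+2}n ,
\end{equation}
this inequality detects the critical hyperbola by itself. The virial identity and the pressure estimate both drop out, together with the angular cutoffs of \cite{OAI} and the moving centres of \cite{M26}.

Second, one can localize simply by intersecting the sets with a ball. By Lemma \ref{sphere}, the error on the sphere carries the $n$-th root of the volume of the set as a factor. Thus we need not attach weights to the intervals, separate short intervals from long ones, or separate high levels from low ones.

In Section \ref{sec:choice} we take the sets to be superlevel sets and obtain an inequality on balls whose boundary term has lower order than the energy. In Section \ref{sec:energy} we integrate it in the radius and conclude by scaling.

\section{Preliminaries and key inequalities}\label{sec:pre}

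We write $B_R$ for the open ball of radius $R$ about the origin, $\mathrm{d}S$ for surface measure, and $\mathrm{d}\omega$ for the uniform \emph{probability} measure on $\ms$. Let $K(x)=c_n|x|^{2-n}$ be the fundamental solution of $-\Delta$. For a positive solution of \eqref{system} we put
\[
f=u^q,\qquad g=v^p .
\]
The letters $c,C$ denote positive constants that depend only on $n,p,q$, and never on the solution.

We begin with some standard consequences of positivity.

\begin{lemma}[cf.\ Section 2 of \cite{OAI} or \cite{M26}]\label{potentials}
Let $p,q>0$ and let $(u,v)$ be a positive solution of \eqref{system}. Then $u=K*g$, $v=K*f$ and $pq>1$. Moreover,
\begin{equation}\label{mass}
\int_{B_1}(f+g)\ud x\leq C,
\end{equation}
and for $x\in B_1$ and $0<\rho\leq1$,
\begin{equation}\label{tail}
\int_{|y-x|\geq\rho}K(x-y)\big(f(y)+g(y)\big)\ud y\leq C\rho^{2-n}.
\end{equation}
\end{lemma}

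\begin{proof}
By the Riesz representation theorem \cite[Section 4.4]{AG}, a non-negative superharmonic function $w\in C^2(\mr^n)$ is the sum of $K*(-\Delta w)$ and a non-negative entire harmonic function, that is, a constant $\ell\geq0$. If $\ell>0$ for $w=u$, then $v\geq K*\ell^q=\infty$. Hence $u=K*g$, and likewise $v=K*f$.

Let $m_u(R)$ and $m_v(R)$ be the minima of $u$ and $v$ on $\overline{B_R}$. Since $K(x-y)\geq cR^{2-n}$ for $x,y\in\overline{B_R}$,
\begin{equation}\label{minima}
\begin{aligned}
m_u(R)&\geq cR^{2-n}\int_{B_R}g\ud y\geq cR^2m_v(R)^p,\\
m_v(R)&\geq cR^{2-n}\int_{B_R}f\ud y\geq cR^2m_u(R)^q .
\end{aligned}
\end{equation}
Therefore $m_u(R)^{1-pq}\geq cR^{2+2p}$. If $pq\leq1$, the left side is at most $u(0)^{1-pq}$, which is impossible for large $R$. So $pq>1$, and $R=1$ gives $m_u(1)\leq C$. By symmetry $m_v(1)\leq C$, and \eqref{mass} follows from \eqref{minima}.

Choose $x_0\in\overline{B_1}$ with $u(x_0)=m_u(1)$. If $|y-x|\geq\rho$, then $|y-x_0|\leq|y-x|+2\leq3|y-x|/\rho$. Thus
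\[
\int_{|y-x|\geq\rho}K(x-y)g(y)\ud y\leq(3/\rho)^{n-2}(K*g)(x_0)\leq C\rho^{2-n}.
\]
The term with $f$ is treated in the same way.
\end{proof}

The next lemma is the unweighted form of the interval-pair inequality of \cite[Section 4]{OAI}, with the same proof. It expresses that two intervals interact more strongly as their midpoints approach each other, a principle familiar from rearrangement theory \cite{BLL,Br}.

\begin{lemma}[See \cite{OAI}]\label{intervals}
Let $k\in C^1(\mr)$ be even and non-increasing on $[0,\infty)$. For bounded intervals $I=(a_-,a_+)$ and $J=(b_-,b_+)$,
\begin{multline}\label{intervalineq}
\iint_{I\times J}\big[2k(s-t)+(s-t)k'(s-t)\big]\ud s\ud t\\
\leq\frac12\sum_{\pm}\iint_{I\times J}\big[k(a_\pm-t)+k(s-b_\pm)\big]\ud s\ud t .
\end{multline}
\end{lemma}

\begin{proof}
Let $a,b$ be the midpoints of $I,J$, and let $d=a-b$. With $k$ and $k'$ evaluated at $s-t$,
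\[
\partial_s\big[(s-a)k\big]+\partial_t\big[(t-b)k\big]=2k+(s-t)k'-d\,k' .
\]
The integral of the left side over $I\times J$ is the right side of \eqref{intervalineq}. So we must show that $d\iint_{I\times J}k'(s-t)\ud s\ud t\leq0$. The length of $I\cap(J+r)$ is a non-increasing function $L$ of the distance $|r-d|$ between the midpoints of $I$ and $J+r$. Since $k'$ is odd,
\[
\iint_{I\times J}k'(s-t)\ud s\ud t=\int_0^\infty k'(r)\big[L(|r-d|)-L(|r+d|)\big]\ud r .
\]
Here $k'(r)\leq0$, and the product of $d$ with the bracket is non-negative.
\end{proof}

We now pass from intervals to sets. For a bounded open set $A\subset\mr^n$, a point $x\in\mr^n$ and a direction $\omega\in\ms$, put
\[
\tau_A(x,\omega)=\inf\{t>0:x+t\omega\notin A\},\qquad z_A(x,\omega)=x+\tau_A(x,\omega)\,\omega .
\]
These are Borel functions, because it is an open condition for a compact segment to lie in $A$. For $x\in A$, the point $z_A(x,\omega)\in\partial A$ is where the ray from $x$ in the direction $\omega$ first leaves $A$. Define the \emph{exit measure} $\mu_A$ by
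\[
\int h\ud\mu_A=\int_{\ms}\int_Ah\big(z_A(x,\omega)\big)\ud x\ud\omega .
\]
It is carried by $\partial A$ and has total mass $|A|$.

\begin{proposition}\label{twosets}
For all bounded open sets $A,D\subset\mr^n$,
\begin{equation}\label{twosetineq}
\frac{n+2}n\iint_{A\times D}K(x-y)\ud x\ud y\leq\int K*\one_D\ud\mu_A+\int K*\one_A\ud\mu_D .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\omega$ and write $x=x'+s\omega$, $y=y'+t\omega$ with $x',y'\in\omega^\perp$. Outside the null set $\{x'=y'\}$, the function
\[
k(r)=c_n\big(|x'-y'|^2+r^2\big)^{\frac{2-n}2}
\]
is admissible in Lemma \ref{intervals}, and
\[
k(s-t)=K(x-y),\qquad(s-t)k'(s-t)=-(n-2)\frac{((x-y)\cdot\omega)^2}{|x-y|^2}K(x-y).
\]
The slice $A\cap(x'+\mr\omega)$ is a countable disjoint union of bounded open intervals, and the one containing $x$ has endpoints $z_A(x,\pm\omega)$. The same holds for $D\cap(y'+\mr\omega)$. Apply Lemma \ref{intervals} to each pair of intervals, sum over the pairs, and integrate in $x'$ and $y'$. This gives
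\begin{multline*}
\iint_{A\times D}\Big(2-(n-2)\frac{((x-y)\cdot\omega)^2}{|x-y|^2}\Big)K(x-y)\ud x\ud y\\
\leq\frac12\sum_\pm\iint_{A\times D}\Big[K\big(z_A(x,\pm\omega)-y\big)+K\big(x-z_D(y,\pm\omega)\big)\Big]\ud x\ud y .
\end{multline*}
Fubini's theorem applies because the left integrand is dominated by $nK(x-y)\in L^1(A\times D)$ and the right one is non-negative.

Now integrate in $\omega$. The right side becomes that of \eqref{twosetineq}. Since $\int_{\ms}(e\cdot\omega)^2\ud\omega=\frac1n$ for every unit vector $e$, the factor on the left becomes $2-\frac{n-2}n=\frac{n+2}n$.
\end{proof}

For concentric balls we always have $d=0$ in the proof of Lemma \ref{intervals}, so \eqref{twosetineq} is then an equality.

Our last tool says that a small subset of a ball puts little exit measure on the boundary sphere.

\begin{lemma}\label{sphere}
Let $A\subset B_R$ be open. For every Borel function $h\geq0$ on $\partial B_R$,
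\[
\int_{\partial B_R}h\ud\mu_A\leq\Big(\frac{|A|}{|B_1|}\Big)^{1/n}\int_{\partial B_R}h\ud S .
\]
\end{lemma}

\begin{proof}
Fix $\omega$. Each $x\in B_R$ can be written uniquely as $x=z-t\omega$ with $z\in\partial B_R$ and $t>0$. In these coordinates
\[
\mathrm{d}x=\frac{z\cdot\omega}R\ud t\ud S(z)\leq\mathrm{d}t\ud S(z).
\]
Suppose that $x\in A$ and $z_A(x,\omega)\in\partial B_R$. Then $z_A(x,\omega)=z$, and the open segment from $z$ to $x$ lies in $A$, so $t\leq\tau_A(z,-\omega)$. Integrating in $t$, $z$ and $\omega$, we obtain
\[
\int_{\partial B_R}h\ud\mu_A\leq\int_{\partial B_R}h(z)\Big(\int_{\ms}\tau_A(z,-\omega)\ud\omega\Big)\ud S(z).
\]
The set $\{z-t\omega:\omega\in\ms,\ 0<t<\tau_A(z,-\omega)\}$ is contained in $A$. By H\"older's inequality and polar coordinates about $z$,
\[
\Big(\int_{\ms}\tau_A(z,-\omega)\ud\omega\Big)^n\leq\int_{\ms}\tau_A(z,-\omega)^n\ud\omega\leq\frac{|A|}{|B_1|}.\qedhere
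\]
\end{proof}

\section{Choice of sets}\label{sec:choice}

We apply Proposition \ref{twosets} to the superlevel sets of $f$ and $g$ in a ball. At an exit point inside the ball, the value of $u$ or $v$ is determined by the level. Exit points on the sphere are handled by Lemma \ref{sphere}.

\begin{proposition}\label{balls}
Let $p,q>0$ and let $(u,v)$ be a positive solution of \eqref{system}. For $0<R\leq1$,
\begin{equation}\label{ballineq}
\begin{aligned}
&\frac{n+2}n\iint_{B_R\times B_R}K(x-y)f(x)g(y)\ud x\ud y\\
&\qquad\leq\frac q{q+1}\int_{B_R}u^{q+1}\ud x+\frac p{p+1}\int_{B_R}v^{p+1}\ud x\\
&\qquad\quad+C\int_{\partial B_R}\big(u^{q+1-\frac qn}+v^{p+1-\frac pn}\big)\ud S .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For $s,t>0$ let
\[
A_s=\{x\in B_R:f(x)>s\},\qquad D_t=\{y\in B_R:g(y)>t\}.
\]
Their exit points are jointly Borel in the level, the point and the direction, for the same reason as before. We have $\int_0^\infty\one_{A_s}\ud s=f\one_{B_R}$ and $\int_0^\infty\one_{D_t}\ud t=g\one_{B_R}$. Hence, by Lemma \ref{potentials},
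\[
\int_0^\infty K*\one_{D_t}\ud t\leq u,\qquad\int_0^\infty K*\one_{A_s}\ud s\leq v
\]
at every point. Take $A=A_s$ and $D=D_t$ in \eqref{twosetineq} and integrate in $s$ and $t$. By Tonelli's theorem, the left side of \eqref{ballineq} is at most
\begin{equation}\label{layers}
\int_0^\infty\Big(\int u\ud\mu_{A_s}\Big)\ud s+\int_0^\infty\Big(\int v\ud\mu_{D_t}\Big)\ud t .
\end{equation}

On $\partial A_s\cap B_R$ we have $f=s$, that is, $u=s^{1/q}$. On $\partial A_s\cap\partial B_R$ we have $f\geq s$. Also $|A_s|\leq C/s$ by \eqref{mass}. Lemma \ref{sphere} with $h=u\one_{\{f\geq s\}}$ therefore gives
\[
\int u\ud\mu_{A_s}\leq s^{1/q}|A_s|+Cs^{-1/n}\int_{\partial B_R\cap\{f\geq s\}}u\ud S .
\]
So the first term of \eqref{layers} is at most
\begin{multline*}
\int_{B_R}\int_0^{f(x)}s^{1/q}\ud s\ud x+C\int_{\partial B_R}u(z)\int_0^{f(z)}s^{-1/n}\ud s\ud S(z)\\
=\frac q{q+1}\int_{B_R}u^{q+1}\ud x+\frac{Cn}{n-1}\int_{\partial B_R}u^{q+1-\frac qn}\ud S .
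\end{multline*}
The second term is estimated in the same way, with $(v,g,p)$ in place of $(u,f,q)$.
\end{proof}

\section{Energy estimate and proof of main theorem}\label{sec:energy}

The powers on the sphere in \eqref{ballineq} are strictly smaller than those in the ball. They can therefore be absorbed after an integration in $R$.

\begin{lemma}\label{energy}
Let $p,q>0$ satisfy \eqref{subcritical}. Then every positive solution of \eqref{system} satisfies
\[
\int_{B_{1/2}}u^{q+1}\ud x\leq C .
\]
\end{lemma}

\begin{proof}
Let $\eta(x)=\max\{1-|x|,0\}$ and $N=n\big(1+\frac1p+\frac1q\big)$. Consider the finite quantities
\begin{align*}
E&=\max\Big\{\int_{B_1}\eta^Nu^{q+1}\ud x,\ \int_{B_1}\eta^Nv^{p+1}\ud x\Big\},\\
Q&=\iint_{B_1\times B_1}\min\{\eta(x),\eta(y)\}^NK(x-y)f(x)g(y)\ud x\ud y .
\end{align*}

We first bound $Q$ from above. Multiply \eqref{ballineq} by $N(1-R)^{N-1}$ and integrate over $0<R<1$. Since $\int_r^1N(1-R)^{N-1}\ud R=(1-r)^N$, we get
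\[
\frac{n+2}nQ\leq\kappa E+C\int_{B_1}\eta^{N-1}\big(u^{q+1-\frac qn}+v^{p+1-\frac pn}\big)\ud x ,
\]
with $\kappa$ as in \eqref{kappa}. The choice of $N$ gives $\frac qn\geq\frac{q+1}N$, so
\[
\eta^{N-1}u^{q+1-\frac qn}\leq1+\big(\eta^Nu^{q+1}\big)^{1-\frac1N},
\]
and similarly for $v$. By H\"older's inequality,
\begin{equation}\label{upper}
\frac{n+2}nQ\leq\kappa E+CE^{1-\frac1N}+C .
\end{equation}

Next we bound $Q$ from below. Let $0<\varepsilon<1$ and $x\in B_1$. If $|y-x|<\varepsilon\eta(x)$, then $\eta(y)\geq(1-\varepsilon)\eta(x)$. Keep only these $y$, and use $u=K*g$ and \eqref{tail} with $\rho=\varepsilon\eta(x)$. Since $N\geq n-2$,
\begin{align*}
&\int_{B_1}\min\{\eta(x),\eta(y)\}^NK(x-y)g(y)\ud y\\
&\qquad\geq(1-\varepsilon)^N\eta(x)^N\big(u(x)-C(\varepsilon\eta(x))^{2-n}\big)\\
&\qquad\geq(1-\varepsilon)^N\eta(x)^Nu(x)-C\varepsilon^{2-n}.
\end{align*}
Multiply by $f(x)$, integrate over $B_1$ and use \eqref{mass}. Doing the same with the two equations interchanged, we find
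\begin{equation}\label{lower}
Q\geq(1-\varepsilon)^NE-C\varepsilon^{2-n}.
\end{equation}

By \eqref{kappa} we can fix $\varepsilon=\varepsilon(n,p,q)$ with $\frac{n+2}n(1-\varepsilon)^N>\kappa$. Then \eqref{upper} and \eqref{lower} give $E\leq CE^{1-\frac1N}+C$, and hence $E\leq C$. As $\eta\geq\frac12$ on $B_{1/2}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Suppose that $(u,v)$ is a positive solution. By Lemma \ref{potentials}, $pq>1$. Applying Lemma \ref{energy} to the rescaled solutions \eqref{scaling} gives
\begin{equation}\label{decay}
\int_{B_{R/2}}u^{q+1}\ud x\leq CR^{\,n-(q+1)\alpha}\qquad\text{for all }R>0 .
\end{equation}
By \eqref{subcritical},
\[
0<\frac2{(q+1)\alpha}=1-\frac1{p+1}-\frac1{q+1}<\frac2n ,
\]
so the exponent in \eqref{decay} is negative. Letting $R\to\infty$ forces $u\equiv0$, a contradiction. Finally, \eqref{LLWregion} implies \eqref{subcritical}, which gives the last assertion.
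\end{proof}

\end{document}
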